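\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bR{\mathbb R}
\def\bP{\mathbb P}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\PV{\mathrm{PV}^{\mathrm{top}}}
\def\Res{\operatorname{Res}}
\def\ord{\operatorname{ord}}
\def\codim{\operatorname{codim}}

\begin{document}

\title{Principal value integrals as intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a multivalued top-form whose divisor is a hyperplane arrangement, we show that the topological principal value integral is the intersection number of the class of the form with the class of the Hessian of the master function. The Hessian also computes the topological zeta function. For an arbitrary polynomial, we attach a zeta function to each logarithmic bicanonical form and show that it is a matrix coefficient of the resolvent of $s$ on the Bernstein module.
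\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\omega$ be a multivalued rational $n$-form on a smooth complex projective variety $X$ of dimension $n$. Suppose that its divisor is $\sum_i(a_i-1)E_i$, where $E=\sum_iE_i$ has simple normal crossings and no $a_i$ is zero. Write $E_I^\circ$ for the set of points lying on $E_i$ exactly when $i\in I$. The \emph{topological principal value integral} of $\omega$ is
\[
\PV(\omega)=\sum_I\frac{\chi(E_I^\circ)}{\prod_{i\in I}a_i}.
\]
It is the Euler characteristic specialization of the motivic principal value integral of Veys \cite{V07}. Residues of topological zeta functions are numbers of this kind.

Denef--Jacobs \cite{DJ} and Veys \cite{V06} conjectured that principal value integrals vanish when the local system of $\omega$ has no cohomology. Veys proved this for rational surfaces with connected boundary, and Budur--Shi--Zuo \cite{BSZ} for hyperplane arrangements. Both proofs classify the cases in which the cohomology vanishes and then compute. Neither produces a formula that links the integral to a cohomology class. We give such a formula for all arrangements.

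Let $V_i=\{\ell_i=0\}$, $1\le i\le d$, be a central essential arrangement in a vector space $V$ with linear coordinates $x$. Let $\cS$ be the set of all its edges, including $\bm 0$, together with $V$. For $\bm u\in\bC^d$ and $W\in\cS$ put
\[
\textstyle u_W=\sum_{V_i\supset W}u_i,\qquad b_W=\codim W+u_W .
\]
The \emph{master function} and its \emph{Hessian} are
\[
\Phi=\prod_{i=1}^d\ell_i^{u_i},\qquad H=\det\left(\frac{\partial^2\log\Phi}{\partial x_j\,\partial x_k}\right).
\]
Suppose that $\dim V=n+1\ge2$ and $b_{\bm 0}=0$. Let $\Omega$ be the contraction of the volume form $dx$ with the Euler vector field. Then
\[
\omega=\Phi\,\Omega\qquad\text{and}\qquad\kappa=\Phi^{-1}H\,\Omega
\]
are multivalued $n$-forms on $\bP(V)$ with opposite monodromies. Every multivalued $n$-form with divisor supported on the arrangement is a constant multiple of such an $\omega$. On the canonical log resolution of the projective arrangement, the divisor of $\omega$ is $\sum_{W\ne\bm 0,V}(b_W-1)E_W$.

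\begin{theorem}\label{thmPV}
Assume that $\omega$ has no logarithmic poles on the canonical log resolution, that is, $b_W\neq0$ for $W\ne\bm0,V$. Then $\omega$ and $\kappa$ are cocycles of the logarithmic de Rham complexes with residues $b_W$ and $-b_W$, respectively, and
\[
\PV(\omega)=\langle[\omega],[\kappa]\rangle .
\]
\end{theorem}

The pairing is defined in \ref{subPair}. If no $b_W$ with $W\ne\bm0,V$ is an integer, it is the usual intersection form between the cohomology of the local system of $\omega$ and that of its dual. The theorem also allows nonzero integers. In particular, $\PV(\omega)$ vanishes as soon as the single class $[\omega]$ does.

\subsection{}
The strong monodromy conjecture raises the same question locally: why should the poles of a zeta function be eigenvalues of an operator on a $\cD$-module? We answer it for a family of zeta functions defined for all polynomials.

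Let $F=(f_1,\dots,f_k)$ be non-constant polynomials on $\bC^r$, with product $f$. Let $\mu:Y\to\bC^r$ be a log resolution of $f$ that is an isomorphism over $\{f\ne0\}$. Write $E=\sum_iE_i$ for the reduced inverse image of $\{f=0\}$. For $\bm s=(s_1,\dots,s_k)$ put
\[
\textstyle a_i(\bm s)=1+\ord_{E_i}(\mu^*dx)+\sum_js_j\ord_{E_i}(f_j).
\]
A \emph{corner} of $E$ is a point lying on $r$ components. Let $\Theta$ be a \emph{logarithmic bicanonical form}, that is, a global section of $\omega_Y(E)^{\otimes2}$. At a corner $p$, with local equations $y_1,\dots,y_r$ of the components, write
\[
\Theta=h\cdot\left(\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}\right)^{\otimes2}.
\]
The number $\Res_p\Theta=h(p)$ depends neither on the equations nor on their order. Define
\begin{equation}\label{eqZT}
Z_\Theta(\bm s)=\sum_{p\text{ corner}}\frac{\Res_p\Theta}{\prod_{E_i\ni p}a_i(\bm s)} .
\end{equation}
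Let $\cD$ be the Weyl algebra and $F^{\bm s}=\prod_jf_j^{s_j}$. The Bernstein--Sato ideal $B_F$ is the annihilator in $\bC[\bm s]$ of the \emph{Bernstein module}
\[
N_F=\cD[\bm s]F^{\bm s}/\cD[\bm s]fF^{\bm s}.
\]
For $k=1$ it is generated by the $b$-function $b_f(s)$.

\begin{theorem}\label{thmRes}
Let $F$ be any tuple as above and $\Theta$ any logarithmic bicanonical form.
\begin{enumerate}
\item[(a)] For every $b\in B_F$, the product $b\cdot Z_\Theta$ is a polynomial.
\item[(b)] If $k=1$, the linear form $\tau:N_f\to\bC$ defined by intersection numbers in \eqref{eqTau} satisfies
\[
Z_\Theta(z)=\tau\big((z-s)^{-1}[f^s]\big)\qquad\text{whenever }b_f(z)\ne0 .
\]
\end{enumerate}
\end{theorem}

For arrangements, the Hessians are logarithmic bicanonical forms, and they account for the whole topological zeta function. Let $Z^{\mathrm{top}}(\bm u)$ be the local topological zeta function at $\bm 0$ of the tuple $(\ell_1,\dots,\ell_d)$. For an edge $W$, let $H_W$ be the Hessian of the master function $\prod_{V_i\supset W}\ell_i^{u_i}$ on $V/W$. Put $\Theta_W=H_W\cdot(dx)^{\otimes2}$, where $x$ now denotes linear coordinates on $V/W$.

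\begin{theorem}\label{thmZ}
Each $\Theta_W$ is a logarithmic bicanonical form on the canonical log resolution of the arrangement in $V/W$, and it depends polynomially on $\bm u$. Moreover,
\[
Z^{\mathrm{top}}(\bm u)=1+\sum_{W\in\cS\setminus\{V\}}Z_{\Theta_W}(\bm u).
\]
\end{theorem}

\begin{cor}\label{corSMC}
Let $F$ be a tuple of products of linear forms. Then every element of $B_F$ clears the denominators of the local topological zeta function of $F$ at $\bm 0$. For $k=1$, the order of a pole is at most its multiplicity as a root of $b_f$.
\end{cor}

That poles are roots for arrangements is a theorem of Davis--Yang \cite{DY} and Wu \cite{Wu}, following the reduction of Budur--Musta\c t\u a--Teitler \cite{BMT} to the $n/d$-conjecture. Here it is obtained, with the bound on the orders, from an identity for the zeta function itself. The proof uses Stokes' theorem and the Cauchy formula, and needs neither Hodge theory nor the $n/d$-conjecture.

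These results do not settle the monodromy conjecture. Theorems \ref{thmPV} and \ref{thmZ} are proved only for the topological specialization and only for arrangements, see Remark \ref{rmkLimit}. For a general polynomial, $Z_\Theta$ is not the topological zeta function, and it can vanish for all $\Theta$.

\subsection{}
Several ingredients come from earlier work. The localization of intersection numbers of logarithmic forms at corners is due to Cho--Matsumoto \cite{CM} and Matsumoto \cite{Ma}; see also \cite{Mi,La}. We adapt their argument to other lattices, since $\Omega$ is not a logarithmic form. Hessians of master functions are studied by Varchenko \cite{Va} and occur in the formula of Mizera \cite{Mi}. The M\"obius inversion of the topological zeta function of a matroid, which is what $Z_{\Theta_W}$ turns out to be, is studied by Mengesha--Miranda--Sun \cite{MMS}; see also \cite{JKU,FV}. We claim no novelty for Lemma \ref{lemFlag} as an identity about matroids. The closest result to Theorem \ref{thmRes} that we know is in \cite{BSZ26}. There, logarithmic duality is combined with vanishing theorems and archimedean zeta integrals to show that the divisors on the log canonical model give roots of $b_f$.

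Section \ref{secPre} sets up the pairing. Theorems \ref{thmPV} and \ref{thmZ} are proved in Section \ref{secArr}. Theorem \ref{thmRes} and Corollary \ref{corSMC} are proved in Section \ref{secGen}.

\section{Preliminaries}\label{secPre}

In this section $X$ is a compact complex manifold of dimension $n\ge1$, $D=\sum_iD_i$ is a simple normal crossings divisor, and $U=X\setminus D$.

\subsection{Logarithmic complexes}
Let $\Psi$ be a product of complex powers of meromorphic functions that are invertible on $U$. A \emph{smooth logarithmic form} is locally an element of the algebra generated by the smooth forms and the $dy_i/y_i$, where $y_i$ is an equation of $D_i$.

Fix $\bm c=(c_i)$ with $c_i\equiv\ord_{D_i}\Psi$ modulo $\bZ$. Let $A(\Psi,\bm c)$ be the space of multivalued forms $\Psi\eta$, with $\eta$ a smooth form on $U$, that are locally on $X$ the product of $\prod_iy_i^{c_i}$ with a smooth logarithmic form. It is a complex under $d$. It is the Dolbeault resolution of the logarithmic de Rham complex with residues $c_i$, so it computes the hypercohomology of that complex.

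Call a smooth section $\xi$ of the holomorphic bundle $T_X(-\log D)$ \emph{normal to $D_i$} if near each point of $D_i$, in coordinates adapted to $D$,
\[
\xi=y_i\partial_{y_i}+y_i\zeta
\]
for a smooth section $\zeta$ of $T_X(-\log D)$. This condition does not depend on the coordinates and is preserved by partitions of unity. Hence such fields exist. Put $L_\xi=d\iota_\xi+\iota_\xi d$.

The next lemma is classical, see \cite{EV}. We need the explicit inverse, because we will keep track of its denominators. Let $\bm e_i$ be the $i$-th unit vector.

\begin{lemma}\label{lemLower}
Let $\xi$ be normal to $D_i$ and assume $c_i\ne0$. Then the inclusion $A(\Psi,\bm c+\bm e_i)\subset A(\Psi,\bm c)$ is a homotopy equivalence, with inverse $1-c_i^{-1}L_\xi$.
\end{lemma}

\begin{proof}
Work near a point of $D_i$. If $g$ is a smooth function, then $\xi(g)$ is $y_i$ times a smooth function. The same holds for $\iota_\xi(dy_j/y_j)-\delta_{ij}$. The differential of $y_i$ times a smooth function is $y_i$ times a smooth logarithmic form. Since $L_\xi$ is a derivation commuting with $d$, it sends every smooth logarithmic form to $y_i$ times such a form. Also $\xi$ multiplies $\prod_jy_j^{c_j}$ by $c_i+y_ig$, with $g$ smooth.

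It follows that $1-c_i^{-1}L_\xi$ maps $A(\Psi,\bm c)$ into $A(\Psi,\bm c+\bm e_i)$. The operator $c_i^{-1}\iota_\xi$ preserves both complexes, and on each of them it is a homotopy between $1-c_i^{-1}L_\xi$ and the identity.
\end{proof}

\subsection{The intersection pairing}\label{subPair}
Suppose that $c_i+c_i'\ge1$ for all $i$. The wedge product of an element of $A(\Psi,\bm c)$ with an element of $A(\Psi^{-1},\bm c')$ is then a smooth form on $X$. By Stokes' theorem,
\begin{equation}\label{eqPair}
\langle\phi,\psi\rangle=\frac{\varepsilon_n}{(2\pi\sqrt{-1})^n}\int_X\phi\wedge\psi
\end{equation}
is a pairing on cohomology in degree $n$. The sign $\varepsilon_n$ depends only on $n$ and is chosen so that Lemma \ref{lemCorner} holds.

If no $c_i$ is zero, Lemma \ref{lemLower} identifies the cohomology of $A(\Psi^{-1},-\bm c)$ with that of $A(\Psi^{-1},\bm1-\bm c)$. We obtain a pairing
\[
H^n(A(\Psi,\bm c))\times H^n(A(\Psi^{-1},-\bm c))\longrightarrow\bC .
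\]
This is the pairing of Theorem \ref{thmPV}.

If no $\ord_{D_i}\Psi$ is an integer, every inclusion between the complexes $A(\Psi^{\pm1},\cdot)$ is a quasi-isomorphism. Then $\langle\phi,\psi\rangle$ is defined whenever $\Psi^{-1}\phi$ and $\Psi\psi$ are meromorphic $n$-forms with poles on $D$. It can be computed with any $\bm c,\bm c'$ as in \eqref{eqPair}. It vanishes if $\phi=d(\Psi\eta)$ with $\eta$ meromorphic on $X$ and holomorphic on $U$.

\begin{lemma}\label{lemCorner}
Assume that no $c_i$ is zero. Let $\phi\in A(\Psi,\bm c)$ and $\psi\in A(\Psi^{-1},-\bm c)$ be holomorphic $n$-forms on $U$, so that $\phi\otimes\psi$ is a section of $\omega_X(D)^{\otimes2}$. Then
\[
\langle\phi,\psi\rangle=\sum_{p\text{ corner}}\frac{\Res_p(\phi\otimes\psi)}{\prod_{D_i\ni p}c_i}.
\]
\end{lemma}

\begin{proof}
Choose disjoint closed coordinate polydiscs around the corners, each meeting only the components through its center. For each $i$, choose a field normal to $D_i$ and a Hermitian metric on $\cO(D_i)$. Do this so that, on the polydiscs meeting $D_i$, the field is $y_i\partial_{y_i}$ and the canonical section $\sigma_i$ has norm $|y_i|$. Multiply the field by $\rho_i=\rho(\|\sigma_i\|)$, where $\rho$ is a cutoff function equal to $1$ near $0$, and call the result $\xi_i$. If the support of $\rho$ is small, the supports of $n$ distinct fields $\xi_i$ meet only inside the polydiscs, and $\xi_i$ vanishes on the polydiscs that miss $D_i$.

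By Lemma \ref{lemLower}, the class of $\psi$ is represented in $A(\Psi^{-1},\bm1-\bm c)$ by
\[
\tilde\psi=\prod_i(1+c_i^{-1}L_{\xi_i})\,\psi .
\]
Only its component of type $(0,n)$ contributes to $\phi\wedge\tilde\psi$. Each $L_{\xi_i}$ is the sum of an operator of bidegree $(0,0)$ and of $L_i''=\bar\partial\iota_{\xi_i}+\iota_{\xi_i}\bar\partial$, which has bidegree $(-1,1)$. So every term of that component involves $n$ distinct operators $L_i''$ and is supported in the polydiscs.

On the polydisc around $p$, number the components through $p$ from $1$ to $n$. There $L_i''=\bar\partial\rho_i\wedge\iota_{y_i\partial_{y_i}}$. Writing $\phi\otimes\psi=h\cdot(\bigwedge_idy_i/y_i)^{\otimes2}$, we get
\[
\phi\wedge\tilde\psi=\pm\frac{h}{c_1\cdots c_n}\bigwedge_{i=1}^n\left(\bar\partial\rho_i\wedge\frac{dy_i}{y_i}\right),
\]
with a sign depending only on $n$. Since $h$ is holomorphic, the Cauchy formula in each variable shows that the integral is $\pm(2\pi\sqrt{-1})^nh(p)/(c_1\cdots c_n)$. This sign again depends only on $n$.
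\end{proof}

\section{Hyperplane arrangements}\label{secArr}

Let $r=\dim V$. Let $Y\to V$ be the canonical log resolution, obtained by blowing up all edges in order of increasing dimension. The components of the boundary $E$ are the divisors $E_W$ with $W\in\cS\setminus\{V\}$. For the tuple $(\ell_1,\dots,\ell_d)$, the linear polynomial $a_i(\bm u)$ attached to $E_W$ is $b_W$. The divisor $X=E_{\bm0}$, with the boundary cut out by the other components, is the canonical log resolution of the projective arrangement.

The corners of $E$ correspond bijectively to the complete flags
\[
V=W_0\supset W_1\supset\dots\supset W_r=\bm0,\qquad W_j\in\cS,\quad\codim W_j=j .
\]
Given such a flag, choose linear coordinates with $W_j=\{x_1=\dots=x_j=0\}$. Then $x_j=y_jy_{j+1}\cdots y_r$ defines coordinates $y$ at the corner, and $E_{W_j}=\{y_j=0\}$. See \cite{DP} for these facts.

\subsection{The residues of the Hessian}

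\begin{lemma}\label{lemHess}
The form $\Theta_{\bm0}=H\cdot(dx)^{\otimes2}$ is a section of $\omega_Y(E)^{\otimes2}$. Its residue at the corner of a complete flag is
\[
\prod_{j=1}^r(u_{W_{j-1}}-u_{W_j}).
\]
\end{lemma}

\begin{proof}
Since the $\ell_i$ are linear, the matrix of second derivatives of $\log\Phi$ is the matrix of
\[
Q=-\sum_{i=1}^du_i\left(\frac{d\ell_i}{\ell_i}\right)^2 .
\]
This is a global section of $\mathrm{Sym}^2\,\Omega_Y^1(\log E)$. Its determinant $\Theta_{\bm0}$ is therefore a section of $\omega_Y(E)^{\otimes2}$.

Fix a flag. Say that $\ell_i$ has level $j$ if $j$ is the least index with $W_j\subset V_i$. Then $\ell_i$ is a linear combination of $x_1,\dots,x_j$ in which $x_j$ occurs, so it is $x_j$ times a unit at the corner. Thus $d\ell_i/\ell_i$ and $dx_j/x_j$ agree in the fiber of $\Omega_Y^1(\log E)$ at the corner. The exponents of the forms of level $j$ add up to $u_{W_j}-u_{W_{j-1}}$. Hence in that fiber
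\[
Q=\sum_{j=1}^r(u_{W_{j-1}}-u_{W_j})\left(\frac{dx_j}{x_j}\right)^2 .
\]
The claim follows because $\bigwedge_jdx_j/x_j=\bigwedge_jdy_j/y_j$.
\end{proof}

Set $Y_V=1$ and $Y_W=Z_{\Theta_W}(\bm u)$ for $W\neq V$. Applied to the arrangement in $V/W$, the lemma gives
\begin{equation}\label{eqY}
Y_W=\sum_{V=W_0\supset\dots\supset W_c=W}\ \prod_{j=1}^c\frac{u_{W_{j-1}}-u_{W_j}}{b_{W_j}},
\end{equation}
where $c=\codim W$ and the sum runs over the flags in $\cS$ with $\codim W_j=j$.

\subsection{The topological zeta function}
For $W\in\cS$, let $Z_W$ be the local topological zeta function of $(\ell_1,\dots,\ell_d)$ at a general point of $W$. Thus $Z_V=1$ and $Z_{\bm0}=Z^{\mathrm{top}}$. For $W\subsetneq W'$ in $\cS$, let $U_W^{W'}$ be the complement in $\bP(W'/W)$ of all the $\bP(W''/W)$ with $W''\in\cS$ and $W\subsetneq W''\subsetneq W'$.

Over a general point of $W\ne V$, the resolution begins with the blowup of $W$, whose fiber is $\bP(V/W)$. Near a point of $U_W^{W'}$, the total transform of the arrangement is the product of the exceptional divisor with the arrangement in $V/W'$. Additivity of the Euler characteristic gives the usual recurrence, cf.\ \cite{JKU}:
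\begin{equation}\label{eqRec}
b_WZ_W=\sum_{W'\supsetneq W}\chi(U_W^{W'})\,Z_{W'} .
\end{equation}

\begin{lemma}\label{lemFlag}
For every $W\in\cS$ we have $Z_W=\sum_{T\supset W}Y_T$, the sum being over $T\in\cS$.
\end{lemma}

\begin{proof}
We use induction on $\codim W$, the case $W=V$ being trivial. For fixed $T\supsetneq W$, the sets $U_W^{W'}$ with $W\subsetneq W'\subset T$ partition $\bP(T/W)$. The Euler characteristic of this space is $\codim W-\codim T$. So \eqref{eqRec} and the induction hypothesis give
\begin{equation}\label{eqA}
b_WZ_W=\sum_{T\supset W}(\codim W-\codim T)\,Y_T .
\end{equation}

Write $T'\lessdot T$ if $T'\in\cS$ is a hyperplane in $T$. Removing the last step of each flag in \eqref{eqY}, we find
\[
b_{T'}Y_{T'}=\sum_{T:\ T'\lessdot T}(u_T-u_{T'})\,Y_T .
\]
This also holds for $T'=V$, where both sides vanish. Sum it over all $T'\supset W$. For fixed $T$, a hyperplane $V_i$ that contains $W$ but not $T$ contains exactly one $T'$ with $W\subset T'\lessdot T$, namely $T\cap V_i$. Hence the coefficient of $Y_T$ in the sum is $u_T-u_W$, and
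\[
\sum_{T\supset W}b_TY_T=\sum_{T\supset W}(u_T-u_W)\,Y_T,
\qquad\text{that is,}\qquad
\sum_{T\supset W}(\codim T+u_W)\,Y_T=0 .
\]
Adding the last sum to the right-hand side of \eqref{eqA} gives $b_WZ_W=b_W\sum_{T\supset W}Y_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZ}]
The first assertion follows from Lemma \ref{lemHess} applied to $V/W$, since $Q$ is linear in $\bm u$. The formula is Lemma \ref{lemFlag} for $W=\bm0$.
\end{proof}

\subsection{The principal value integral}

\begin{proof}[Proof of Theorem \ref{thmPV}]
Here $r=n+1$. The fiber of $Y$ over the origin is $X=E_{\bm0}$. By definition, the rational function $b_{\bm0}Z_{\bm0}$ therefore takes the value $\PV(\omega)$ at the given $\bm u$. For $T\ne\bm0$, the function $Y_T$ is regular at $\bm u$, so $b_{\bm0}Y_T$ vanishes there. Lemma \ref{lemFlag} and \eqref{eqY} now give
\begin{equation}\label{eqPVflag}
\PV(\omega)=\sum_{\text{complete flags}}\frac{\prod_{j=1}^{n+1}(u_{W_{j-1}}-u_{W_j})}{b_{W_1}\cdots b_{W_n}} .
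\end{equation}

Apply Section \ref{secPre} to $X$, with boundary $D=\sum_{W\ne\bm0,V}E_W|_X$ and with the degree zero function $\Psi=\Phi\,\ell_1^{n+1}$. The form $\omega$ lies in $A(\Psi,\bm b)$, where $\bm b=(b_W)$, and it generates the holomorphic $n$-forms of that complex at every point.

In the coordinates at a corner, the Euler field is $y_r\partial_{y_r}$. Contraction with it, followed by restriction to $X$, is the Poincar\'e residue along $X$. Since $\Theta_{\bm 0}$ is invariant under scaling, $\omega\otimes\kappa=H\,\Omega^{\otimes2}$ is the restriction of $\Theta_{\bm0}$ to $X$ under the isomorphism $\omega_Y(E)|_X\cong\omega_X(D)$. By Lemma \ref{lemHess} it is a section of $\omega_X(D)^{\otimes2}$, so $\kappa\in A(\Psi^{-1},-\bm b)$. The corners of $D$ are those of $E$, and the residues there are the same. Lemmas \ref{lemCorner} and \ref{lemHess} thus identify $\langle[\omega],[\kappa]\rangle$ with the right-hand side of \eqref{eqPVflag}.
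\end{proof}

\begin{example}
Take $d$ points of $\bP^1$, with $a_i=u_i+1$ and $\sum_iu_i=-2$. The residue of $\omega\otimes\kappa$ at the $i$-th point is $-u_i(u_i+2)=1-a_i^2$. The theorem reads
\[
\langle[\omega],[\kappa]\rangle=\sum_i\frac{1-a_i^2}{a_i}=2-d+\sum_i\frac1{a_i}=\PV(\omega).
\]
For $d$ reduced lines through the origin of $\bC^2$, Theorem \ref{thmZ} reads
\[
\frac{2+(2-d)s}{(s+1)(ds+2)}=1-\frac{ds}{s+1}+\frac{d(d-1)s^2}{(s+1)(ds+2)} .
\]
\end{example}

\begin{remark}\label{rmkLimit}
Lemma \ref{lemHess} uses that the hypersurfaces are linear. Already for the parabola $g=y-x^2$, the Hessian of $\log g$ is $2/g^3$, which does not give a logarithmic bicanonical form. We do not know a replacement for $\kappa$ for general divisors.
\end{remark}

\section{General polynomials}\label{secGen}

We return to an arbitrary tuple $F$ on $\bC^r$ and a logarithmic bicanonical form $\Theta$ on $Y$. To use Section \ref{secPre}, we compactify $Y$. We then add a twist that keeps the new boundary non-resonant for all real $\bm s$.

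\subsection{The auxiliary twist}
Extend $\mu$ to a proper birational morphism $\bar Y\to\bP^r$ such that $\bar Y$ is smooth and $Y$ is the inverse image of $\bC^r$. Do this so that the closure $\bar E$ of $E$ and the reduced divisor $G_\infty=\bar Y\setminus Y$ together have simple normal crossings.

Let $\Sigma\subset\bC^r$ be the image of the finite set of corners of $E$. Let $\lambda$ be a product of $m$ general polynomials of degree one, and let $G$ be the sum of $G_\infty$ and the inverse images of the $m$ corresponding hyperplanes. By Bertini's theorem, $D=\bar E+G$ has simple normal crossings, and $\lambda$ has no zero on $\Sigma$. Choose a polynomial $g$ of degree at most $\#\Sigma$ that agrees with $\lambda$ on $\Sigma$. Since this degree bound does not depend on $m$, for large $m$ the form
\[
\Theta'=\frac g\lambda\,\Theta
\]
is a section of $\omega_{\bar Y}(D)^{\otimes2}$ vanishing along $G_\infty$. It also vanishes, as such a section, along the other components of $G$, where it has at most simple poles. Its residues at the corners of $E$ are those of $\Theta$, and its residues at the other corners of $D$ are zero. Fix such an $m\geq1$.

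Put $\gamma=\sqrt{-1}$, and define
\[
\Psi=F^{\bm s}\lambda^\gamma,\qquad\phi_0=\Psi\,dx,\qquad\psi=\Theta'/\phi_0 .
\]
Let $c_i(\bm s)=1+\ord_{D_i}\phi_0$. Then $\phi_0\in A(\Psi,\bm c)$ and $\psi\in A(\Psi^{-1},-\bm c)$. Along the components of $\bar E$ we have $c_i(\bm s)=a_i(\bm s)$. Along every component of $G$ the order of $\lambda$ is nonzero. Therefore
\begin{equation}\label{eqNonreal}
c_i(\bm s)\notin\bR\qquad\text{if $D_i\subset G$ and $\bm s\in\bR^k$.}
\end{equation}

Call $\bm s\in\bC^k$ \emph{general} if no $c_i(\bm s)$ is an integer. Such points are dense. For $R\in\bC[x,f^{-1},\lambda^{-1},\bm s]$ and general $\bm s$, set
\[
I(R)=\langle R\,\phi_0,\psi\rangle .
\]

\begin{lemma}\label{lemI}
The following hold.
\begin{enumerate}
\item $I(R)$ is a rational function of $\bm s$, and $I$ is $\bC[\bm s]$-linear.
\item $I(1)=Z_\Theta(\bm s)$.
\item If $R\in f\cdot\bC[x,\lambda^{-1},\bm s]$, then $I(R)$ is regular at every point of $\bR^k$.
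\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $q_i\ge0$ such that all the coefficients of $R$, viewed as a polynomial in $\bm s$, have order at least $1-q_i$ along $D_i$. Then $R\phi_0\in A(\Psi,\bm c+\bm1-\bm q)$. Fix fields $\xi_i$ normal to $D_i$, independent of $\bm s$. By Lemma \ref{lemLower}, the class of $\psi$ is represented in $A(\Psi^{-1},\bm q-\bm c)$ by
\[
\tilde\psi=\prod_i\prod_{j=0}^{q_i-1}\left(1+\frac{L_{\xi_i}}{c_i(\bm s)-j}\right)\psi .
\]
Differentiating $\Psi^{-1}$ produces only factors that are polynomial in $\bm s$. Hence the product of $R\phi_0\wedge\tilde\psi$ with
\[
\Delta(\bm s)=\prod_i\prod_{j=0}^{q_i-1}(c_i(\bm s)-j)
\]
is a polynomial in $\bm s$ whose coefficients are smooth forms on $\bar Y$. Integrating, we see that $\Delta\cdot I(R)$ is a polynomial. Linearity is clear, so (1) holds.

Part (2) is Lemma \ref{lemCorner}, since $\phi_0\otimes\psi=\Theta'$.

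In the situation of (3), $R$ vanishes along every component of $\bar E$, so we can take $q_i=0$ for these components. Then $\Delta$ involves only components of $G$, and it has no real zero by \eqref{eqNonreal}.
\end{proof}

\subsection{The Bernstein module}
Every element of $\cD[\bm s]F^{\bm s}$ is $RF^{\bm s}$ for a unique $R\in\bC[x,f^{-1},\bm s]$. Define a $\bC[\bm s]$-linear map
\[
\Lambda:\cD[\bm s]F^{\bm s}\longrightarrow\bC(\bm s),\qquad\Lambda(RF^{\bm s})=I(R).
\]

\begin{lemma}\label{lemReg}
If $\theta\in\cD[\bm s]fF^{\bm s}$, then $\Lambda(\theta)$ is regular at every point of $\bR^k$.
\end{lemma}

\begin{proof}
Write $\theta=P(fF^{\bm s})$ with $P\in\cD[\bm s]$, and let $P^*$ be the formal adjoint of $P$. Integration by parts gives
\[
\theta\,\lambda^\gamma\,dx=fF^{\bm s}\,P^*(\lambda^\gamma)\,dx+d(\Psi\eta),
\]
where $\eta$ is a rational form that is regular off $D$. For general $\bm s$, the exact term pairs to zero with $\psi$. Thus $\Lambda(\theta)=I\big(f\lambda^{-\gamma}P^*(\lambda^\gamma)\big)$. Since $\lambda^{-\gamma}P^*(\lambda^\gamma)$ lies in $\bC[x,\lambda^{-1},\bm s]$, Lemma \ref{lemI}(3) applies.
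\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRes}]
(a) Let $b\in B_F$. By Lemmas \ref{lemI} and \ref{lemReg}, the function $b\cdot Z_\Theta=\Lambda(b\,F^{\bm s})$ is regular on $\bR^k$. By \eqref{eqZT}, its polar locus is a union of hyperplanes $\{a_i(\bm s)=0\}$. Each of these has real points, so the polar locus is empty.

(b) Let $k=1$. For $\theta\in\cD[s]f^s$ put
\begin{equation}\label{eqTau}
\tau(\theta)=\sum_{t\in\bR}\Res_{s=t}\Lambda(\theta).
\end{equation}
By Lemma \ref{lemReg}, $\tau$ descends to $N_f$. If $b_f(z)\ne0$, the inverse of $z-s$ on $N_f$ is multiplication by
\[
\frac{b_f(z)-b_f(s)}{(z-s)\,b_f(z)}\in\bC[s].
\]
In particular, both sides of the claimed identity are rational in $z$, so we may assume $z\notin\bR$. By (a), the term containing $b_f(s)Z_\Theta(s)$ has no residue at real points. Hence
\[
\tau\big((z-s)^{-1}[f^s]\big)=\sum_{t\in\bR}\Res_{s=t}\frac{Z_\Theta(s)}{z-s} .
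\]
All poles of $Z_\Theta$ are real, and $Z_\Theta$ vanishes at infinity. By the residue theorem, the right-hand side equals $Z_\Theta(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corSMC}]
Write $f_j=\prod_i\ell_i^{m_{ij}}$ up to constants, where each $\ell_i$ divides $f$. Dividing by the smallest edge changes neither $B_F$ nor the local zeta function, so we may assume that the arrangement is essential. The local topological zeta function of $F$ is obtained from $Z^{\mathrm{top}}(\bm u)$ by substituting $u_i=\sum_jm_{ij}s_j$. By Theorem \ref{thmZ}, it suffices to show that $b\cdot Z_{\Theta_W}$ is a polynomial after this substitution, for every edge $W$ and every $b\in B_F$.

Let $F_W$ be the tuple on $V/W$ obtained by keeping in each $f_j$ only the factors that vanish on $W$. Near a general point of $W$, the tuple $F$ differs from the pullback of $F_W$ by units. Local Bernstein--Sato ideals are unchanged by units and by extra variables. Since $F_W$ is homogeneous, its local ideal at the origin is $B_{F_W}$. Hence $B_F\subset B_{F_W}$.

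Some entries of $F_W$ may be constant. This does not affect Theorem \ref{thmRes}(a), whose proof uses only that the product of the entries is non-constant. By Lemma \ref{lemHess}, $\Theta_W$ is a $\bC[\bm s]$-linear combination of logarithmic bicanonical forms for $F_W$. Applying Theorem \ref{thmRes}(a) to each of them finishes the proof.
\end{proof}

\end{document}
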